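\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Failure of Bass-finiteness for noncommutative rings]{Failure of Bass-finiteness\\ for noncommutative Dedekind domains\\ and for smooth noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

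\begin{abstract}
Let $\Lambda$ be a finitely generated noetherian ring of finite global dimension. When $\Lambda$ is commutative, the Bass conjecture predicts that the groups $K_n(\Lambda)$ are finitely generated. Using Clifford algebras of infinite rank, we show that without commutativity this fails in every degree, already in global dimension one and over every finite prime field. More precisely, after inverting $2$, every countable abelian group is the class group of a simple Dedekind domain with three ring generators. We also embed, after inverting $2$, the $K$-theory of any smooth affine variety over a countable field into that of a finitely generated regular ring. Finally, we exhibit a finitely presented, homologically smooth, noetherian domain whose $K_2$ has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Bass-finiteness question}
Rings are associative and unital. A ring is \emph{finitely generated} if it is finitely generated as a $\bbZ$-algebra, and \emph{regular} if it is left and right noetherian and has finite global dimension. For an abelian group $G$ we put $G_{1/2}:=G\otimes\bbZ[1/2]$, and the \emph{rank} of $G$ is the dimension of $G\otimes\bbQ$. For a finitely generated regular ring $\Lambda$, one may ask:

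\vspace{0.1cm}

{\bf Question} $\mathrm{B}(\Lambda)$: Are the groups $K_n(\Lambda)$, $n\geq 0$, finitely generated?

\vspace{0.1cm}

The Bass conjecture \cite[\S9]{Bass} predicts a positive answer for commutative $\Lambda$. It was proved by Quillen in dimension $\leq 1$ (see \cite{QuillenFinite,QuillenFG,GraysonFG}), and it is open in general; see \cite{GKR} for a recent discussion. The answer is also positive for the classical noncommutative examples. These include orders in semisimple $\bbQ$-algebras (Kuku \cite{Kuku}), Weyl algebras and enveloping algebras over finite fields (Quillen \cite[\S6]{Quillen}), and integral group rings of poly-$\bbZ$ groups (Waldhausen \cite{Waldhausen}). If the noetherian hypothesis is dropped, counterexamples are easy to find, for instance the group algebra of $\bbZ/2\wr\bbZ$ over $\bbF_3$. We know of no earlier noetherian counterexample.

In this note we answer the question negatively, in all degrees and all characteristics.

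\subsection*{Dedekind domains}
A simple hereditary noetherian domain is a noncommutative Dedekind domain in the sense of \cite[Ch.~5]{MR}. Quillen's theorem has no analogue for these rings. Away from $2$, finite generation of the ring only forces the class group to be countable.

\begin{theorem}\label{thm:main}
Let $p$ be a prime or zero, and let $G$ be a countable abelian group. There exists a ring $\Lambda$ of characteristic $p$, generated by three elements, such that:
\begin{itemize}
\item[(i)] $\Lambda$ is a simple hereditary noetherian domain;
\item[(ii)] $K_0(\Lambda)_{1/2}\simeq\bbZ[1/2]\oplus G_{1/2}$;
\item[(iii)] $K_n(\Lambda)$ has infinite rank for every $n\geq 1$.
\end{itemize}
\end{theorem}

The ring $\Lambda$ is a skew Laurent extension of the Clifford algebra of a shift-equivariant quadratic form in infinitely many variables. The off-diagonal coefficients of the form list all the elements of a large commutative ring, so that $\Lambda$ is finitely generated. The diagonal coefficients are independent variables, so that $\Lambda$ is noetherian. The $K$-groups can be computed because the Clifford algebra makes no contribution once $2$ is inverted; see \S\ref{sec:Clifford}--\ref{sec:main}.

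Taking $G$ free of infinite rank, we obtain:

\begin{corollary}[Algebras over finite fields]\label{cor:main}
For every prime $p$ there is a finitely generated noetherian $\bbF_p$-algebra $\Lambda$ of global dimension one such that all the groups $K_n(\Lambda)$, $n\geq0$, have infinite rank.
\end{corollary}

\begin{remark}[Related work]
The device of producing a large centre from the commutators of the translates of one generator is due to Hall \cite{Hall}, in the setting of groups. Irving \cite{Irving} constructed finitely generated simple Ore domains with large centres. Resco--Small \cite{RS} used an infinite field extension to construct unusual noetherian algebras, which are finitely generated over a large base field. The point of \S\ref{sec:Clifford} is to obtain a large centre, the noetherian property and finite generation over $\bbZ$ simultaneously.

Theorem \ref{thm:main}(ii) is an analogue of Claborn's theorem \cite{Claborn} that every abelian group is the class group of a commutative Dedekind domain. We use the elliptic curve version of that theorem, due to Rosen \cite{Rosen} and Clark \cite{Clark}. Our input on Azumaya algebras is the theorem of Tabuada--Van den Bergh \cite{TV}. Tabuada \cite{Tabuada} applied it to Clifford algebras, together with a local-to-global argument, to prove cases of the commutative Bass conjecture with $2$ inverted. The proof of Theorem \ref{thm:aux}(iv) is an argument of that kind.
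\end{remark}

\subsection*{Varieties over countable fields}
A second consequence of the construction is that finitely generated regular rings see the $K$-theory of smooth affine varieties over arbitrary countable fields.

\begin{theorem}\label{thm:varieties}
Let $k$ be a countable field. There exists a $k$-algebra $A$ which is a principal left and right ideal domain, is generated as a ring by three elements, and has the following property. For every smooth commutative $k$-algebra $R$, the ring $A\otimes_kR$ is finitely generated and regular, and the homomorphisms
$$K_n(R)_{1/2}\too K_n(A\otimes_kR)_{1/2},\qquad n\geq0,$$
are injective.
\end{theorem}

With $R=k=\overline{\bbF}_p$, Quillen's computation \cite{QuillenFinite} gives:

\begin{corollary}[Divisible torsion]\label{cor:torsion}
For every prime $p$ there is a finitely generated $\bbF_p$-algebra $A$ which is a principal left and right ideal domain, such that $K_{2i-1}(A)$ contains $\bbQ_\ell/\bbZ_\ell$ for all $i\geq1$ and all odd primes $\ell\neq p$.
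\end{corollary}

\subsection*{Finitely presented algebras}
One could hope to restore finiteness by imposing stronger conditions on the ring. Let $\Bbbk$ be $\bbZ$ or $\bbF_p$. Recall that a flat $\Bbbk$-algebra is \emph{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. Let $B$ be the $\Bbbk$-algebra with generators $s^{\pm1},x^{\pm1},t^{\pm1},u$ and relations
$$sx=xs,\qquad st=ts,\qquad tx=sxt,\qquad uf=fu=1,$$
where $f:=(x-1)(x-s-1)$. Thus $B$ is obtained by inverting one element in the group algebra of the discrete Heisenberg group.

\begin{theorem}\label{thm:fp}
The finitely presented $\Bbbk$-algebra $B$ is a regular, homologically smooth domain, and $K_2(B)$ has infinite rank.
\end{theorem}

\begin{corollary}[Higher degrees]\label{cor:fp}
For every $n\geq2$ there is a finitely presented, regular, homologically smooth $\Bbbk$-algebra whose groups $K_2,\ldots,K_n$ all have infinite rank.
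\end{corollary}
\begin{proof}
Take $B[w_1^{\pm1},\ldots,w_{n-2}^{\pm1}]$. By the fundamental theorem \cite[\S6]{Quillen}, each of these groups contains $K_2(B)$ as a direct summand.
\end{proof}

\begin{remark}[Open cases]
Our results say nothing about commutative rings, or about smooth and proper dg algebras. We also do not know whether $K_0$ and $K_1$ of a finitely \emph{presented} regular ring are always finitely generated.
\end{remark}

\section{Preliminaries}
Modules are right modules unless stated otherwise.

\subsection*{Skew polynomial rings}
Our reference is \cite[\S1.2, \S1.4 and \S7.5]{MR}. Let $S$ be a ring, $\alpha$ an automorphism of $S$, and $\delta$ an additive map with $\delta(ab)=\delta(a)b+\alpha(a)\delta(b)$. The ring $S[X;\alpha,\delta]$ is the free left $S$-module on $1,X,X^2,\ldots$, with $Xa=\alpha(a)X+\delta(a)$. For an automorphism $\theta$, the ring $S[t^{\pm1};\theta]$ is defined similarly by $ta=\theta(a)t$. If $S$ is a domain, noetherian, or regular, then so are these two rings. If $S$ is a division ring, they are principal left and right ideal domains.

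For $\Lambda=S[t^{\pm1};\theta]$ there is an exact sequence of $\Lambda$-bimodules
\begin{equation}\label{eq:bimodule}
0\too\Lambda\otimes_S\Lambda\xrightarrow{\,1-\Theta\,}\Lambda\otimes_S\Lambda\too\Lambda\too0,
\qquad\Theta(a\otimes b):=at^{-1}\otimes tb.
\end{equation}
Indeed, the elements $t^{-i}\otimes t^i$, $i\in\bbZ$, form a basis of the right module $\Lambda\otimes_S\Lambda$, and $\Theta$ shifts this basis.

\subsection*{Clifford algebras}
Let $q$ be a quadratic form on a free module $V$ over a commutative ring. We use the following facts from \cite[Ch.~IV]{Knus}. The Clifford algebra of $q$ is free on the increasing products of the elements of an ordered basis of $V$. It has an anti-automorphism which is the identity on $V$, and an automorphism $\alpha$ which is $-1$ on $V$. Every linear form on $V$ extends to a linear map $\delta$ of the Clifford algebra satisfying $\delta(ab)=\delta(a)b+\alpha(a)\delta(b)$. If $V$ has finite even rank and the polar form of $q$ is unimodular, then the Clifford algebra is an Azumaya algebra.

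\subsection*{Algebraic $K$-theory}
The functors $K_n$ commute with filtered colimits of rings. For a regular ring they can be computed from the category of finitely generated modules \cite{Quillen}. We need three further results.

\begin{itemize}
\item[(K1)] (Farrell--Hsiang \cite{FH}, Waldhausen \cite{Waldhausen}; see also \cite{Grayson}.) If $S$ is regular, there is a long exact sequence
$$\cdots\to K_n(S)\xrightarrow{1-\theta}K_n(S)\to K_n(S[t^{\pm1};\theta])\to K_{n-1}(S)\to\cdots,$$
with $K_{-1}(S)=0$. So the group of coinvariants $K_n(S)_\theta$ embeds in $K_n(S[t^{\pm1};\theta])$, with equality for $n=0$.

\item[(K2)] (Tabuada--Van den Bergh \cite[Thm.~2.1]{TV}.) If $C$ is an Azumaya algebra of rank a power of $2$ over a commutative noetherian ring $Z$, then extension of scalars $K_n(Z)_{1/2}\to K_n(C)_{1/2}$ is an isomorphism for all $n$. Consequently the same is true for a filtered union of such algebras.

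\item[(K3)] (See \cite[\S V.6]{Weibel}.) A discrete valuation ring $\cO$ with fraction field $F$ and residue field $\kappa$ has residue maps $K_n(F)\to K_{n-1}(\kappa)$. They are natural for isomorphisms and vanish on the image of $K_n(\cO)$. If $\pi$ is a uniformizer and the $u_i$ are units, the residue of $\{\pi,u_2,\ldots,u_n\}$ is $\pm\{\overline{u}_2,\ldots,\overline{u}_n\}$.
\end{itemize}

\section{Clifford algebras of shift-equivariant quadratic forms}\label{sec:Clifford}
Let $k$ be a countable field, $R$ a countable commutative $k$-algebra, and $\tau$ a $k$-automorphism of $R$. Throughout this section we assume:
\begin{itemize}
\item[(H)] For every purely transcendental extension $k'/k$, the ring $k'\otimes_kR$ is a Dedekind domain or a field, and its nonzero ideals have finite codimension over $k'$.
\end{itemize}
Let $L:=k(z_i\,|\,i\in\bbZ)$ be the field of rational functions in the variables $z_i$, and let $\sigma$ be the $k$-automorphism $z_i\mapsto z_{i+1}$. For a finite, possibly empty, interval $I\subset\bbZ$, let $L_I:=k(z_i\,|\,i\in I)$. Put
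$$Z:=L\otimes_kR,\qquad Z_I:=L_I\otimes_kR,\qquad\theta:=\sigma\otimes\tau.$$
Theorems \ref{thm:main} and \ref{thm:varieties} both rest on the next statement.

\begin{theorem}\label{thm:aux}
There is a quadratic form on $V:=\bigoplus_{i\in\bbZ}Ze_i$ whose Clifford algebra $S$ has the following properties.
\begin{itemize}
\item[(i)] The elements $e_i$ generate $S$ as a ring, and $\theta$ extends to an automorphism of $S$ with $\theta(e_i)=e_{i+1}$.
\item[(ii)] $S$ is a hereditary noetherian domain, and $S\otimes_Z\Frac(Z)$ is a division ring.
\item[(iii)] For every prime ideal $\fp$ of $Z$, the algebra $S_\fp$ is a filtered union of Azumaya $Z_\fp$-algebras whose ranks are powers of $2$.
\item[(iv)] The $\theta$-equivariant maps $K_n(Z)_{1/2}\to K_n(S)_{1/2}$ are isomorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a sequence $a_1,a_2,\ldots$ in which every element of $Z$ occurs, and in which $1$ occurs infinitely often. Each $a_j$ involves finitely many of the variables. We can therefore choose integers $n_j$ and $0<m_1<m_2<\cdots$ such that
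$$\theta^{n_j}(a_j)\in Z_{[1,\,m_j-1]}\qquad\text{and}\qquad m_{j+1}-m_j\to\infty.$$
For $m\geq1$, set $c_m:=\theta^{n_j}(a_j)$ if $m=m_j$, and $c_m:=0$ if $m$ is none of the $m_j$. Define
$$q\Big(\sum_i\lambda_ie_i\Big):=\sum_iz_i\lambda_i^2+\sum_{i<l}\theta^i(c_{l-i})\lambda_i\lambda_l.$$
Its Clifford algebra $S$ is the $Z$-algebra with generators $e_i$ and relations
\begin{equation}\label{eq:relations}
e_i^2=z_i,\qquad e_ie_l+e_le_i=\theta^i(c_{l-i})\in Z_{[i+1,\,l-1]}\quad(i<l).
\end{equation}

\emph{Item (i).} The relations \eqref{eq:relations} are permuted by the shift, so $\theta$ extends as claimed. For $i=-n_j$ and $l=i+m_j$ we have $e_ie_l+e_le_i=a_j$. Hence the subring generated by the $e_i$ contains $Z$, and it is all of $S$.

\emph{Item (ii).} By \eqref{eq:relations}, the restriction of $q$ to the $e_i$ with $i\in I$ has coefficients in $Z_I$. Let $S_I$ be its Clifford algebra over $Z_I$. It is a free $Z_I$-module of rank $2^{|I|}$, we have $S_\emptyset=R$, and $S$ is the filtered union of the subrings $S_I$.

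By Lemma \ref{lem:key}(a) below, the $S_I$ are domains, and so is $S$. Thus $S\otimes_Z\Frac(Z)$ is a domain which is a union of finite-dimensional algebras over a field. It is therefore a division ring. In particular, every nonzero right ideal $\fa$ of $S$ contains a nonzero element $g$ of $Z$, say $g\in Z_J$.

The module $S_J/gS_J$ has finite length by (H). By Lemma \ref{lem:key} and passage to the union, $S$ is flat over $S_J$, and every composition factor of $S_J/gS_J$ induces a simple $S$-module of projective dimension $\leq1$. Hence $S/gS$ has finite length, and its composition factors have projective dimension $\leq1$. It follows that $\fa$ is finitely generated and that $S/\fa$ has projective dimension $\leq1$. So $S$ is right noetherian and right hereditary. The left-hand versions follow because $S$ has an anti-automorphism.

\emph{Item (iii).} Let $\kappa$ be the residue field of $Z_\fp$. We first check that the polar form of $q$ on $V\otimes_Z\kappa$ has zero radical. Let $v=\sum_{i\in I}\lambda_ie_i$ with $\lambda_h\neq0$. Choose $j\geq2$ such that $a_j=1$ and such that $m_j-m_{j-1}$ and $m_{j+1}-m_j$ are both at least $|I|$. By \eqref{eq:relations}, the vector $e_{h+m_j}$ pairs to $1$ with $e_h$, and to $0$ with the other $e_i$, $i\in I$. So it is not orthogonal to $v$.

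Consequently, every finite-dimensional subspace of $V\otimes_Z\kappa$ lies in a nondegenerate one. Indeed, adjoining a vector which is not orthogonal to the radical of the subspace makes that radical smaller. We may also assume that the dimension is even. This is automatic in characteristic $2$, where the polar form is alternating. In other characteristics we adjoin, if necessary, an anisotropic vector of the orthogonal complement.

Apply this to the span of the $e_i$, $i\in I$. Complete these vectors to a basis of the resulting subspace, and lift the additional vectors to $V_\fp$. We obtain a free direct summand $W\subset V_\fp$ of finite even rank, with unimodular polar form, which contains the $e_i$, $i\in I$. The Clifford algebras of such summands $W$ form a filtered family of Azumaya subalgebras of $S_\fp$, and their union is $S_\fp$.

\emph{Item (iv).} By (iii) and (K2), the maps
\begin{equation}\label{eq:local}
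K_n(Z_\fp)_{1/2}\too K_n(S_\fp)_{1/2}
\end{equation}
are isomorphisms for all primes $\fp$, including $\fp=(0)$. Let $C$ be either $Z$ or $S$; both rings are regular. For $\fp\neq(0)$, let $\mathcal{T}_\fp(C)$ be the category of finitely generated $C$-modules killed by a power of $\fp$. It does not change when $C$ is replaced by $C_\fp$. The category of all finitely generated $Z$-torsion $C$-modules is the direct sum of the $\mathcal{T}_\fp(C)$. Quillen's localization theorem \cite[\S5]{Quillen} gives long exact sequences
\begin{gather*}
\cdots\to K_n(\mathcal{T}_\fp(C))\to K_n(C_\fp)\to K_n(C_{(0)})\to\cdots,\\
\cdots\to\bigoplus_{\fp\neq(0)}K_n(\mathcal{T}_\fp(C))\to K_n(C)\to K_n(C_{(0)})\to\cdots,
\end{gather*}
both ending with $K_0(C_{(0)})\to0$. Since $S$ is free over $Z$, the functor $-\otimes_ZS$ is exact, and it maps the sequences for $Z$ to those for $S$. The first sequence and \eqref{eq:local} show that $K_n(\mathcal{T}_\fp(Z))_{1/2}\to K_n(\mathcal{T}_\fp(S))_{1/2}$ is an isomorphism. The five lemma, applied to the second sequence, then gives (iv).
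\end{proof}

In the next lemma, an $S_I$-module is called \emph{torsion} if it is killed by a nonzero element of $Z_I$.

\begin{lemma}\label{lem:key}
Let $I$ be a finite interval, $b$ one of its endpoints, and $J:=I\setminus\{b\}$.
\begin{itemize}
\item[(a)] The ring $S_I$ is a central localization of a skew polynomial ring over $S_J$. Consequently $S_I$ is flat over $S_J$, and it is a domain.
\item[(b)] If $M$ is a simple torsion $S_J$-module, then $M\otimes_{S_J}S_I$ is a simple torsion $S_I$-module which contains $M$.
\item[(c)] Every simple torsion $S_I$-module has projective dimension $\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Item (a).} Since $b$ is an endpoint, \eqref{eq:relations} shows that $\beta_i:=e_ie_b+e_be_i$ lies in $Z_J$ for every $i\in J$. Let $\alpha$ be the automorphism $e_i\mapsto-e_i$ of $S_J$, and let $\delta$ be the extension to $S_J$ of the linear form $e_i\mapsto\beta_i$. In $T:=S_J[X;\alpha,\delta]$ we have $Xe_i+e_iX=\beta_i$, and hence
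$$X^2e_i=X(\beta_i-e_iX)=\beta_iX-(\beta_i-e_iX)X=e_iX^2.$$
So $X^2$ is central. If $e_H$, $H\subset J$, denotes the standard basis of $S_J$, then the $e_H$ and the $e_HX$ form a basis of $T$ over $Z_J[X^2]$.

Identify $X^2$ with $z_b$, and let $\Sigma:=L_J[z_b]\setminus\{0\}$. Then $\Sigma^{-1}Z_J[z_b]=Z_I$. The $Z_I$-algebra homomorphism $S_I\to\Sigma^{-1}T$ which extends the inclusion of $S_J$ and sends $e_b$ to $X$ takes a basis to a basis. It is therefore an isomorphism. That $S_I$ is a domain follows by induction on $|I|$.

\emph{Item (b).} Write $M[X]:=M\otimes_{S_J}T=\bigoplus_{i\geq0}MX^i$. It is free over $L_J[z_b]$, so it embeds in $\Sigma^{-1}M[X]=M\otimes_{S_J}S_I$. The latter module is clearly torsion.

Let $N\subset M[X]$ be a $T$-submodule containing a nonzero element of degree $d$. The coefficients of $X^d$ in the elements of $N$ of degree $\leq d$ form a nonzero submodule of $M$, because $\alpha$ is bijective. This submodule is all of $M$. Multiplying by powers of $X$, we see that every element of $M[X]$ is congruent modulo $N$ to an element of degree $<d$. By (H), $M$ is finite-dimensional over $L_J$, and therefore so is $M[X]/N$. Thus $M[X]/N$ is killed by an element of $\Sigma$, and $\Sigma^{-1}N=\Sigma^{-1}M[X]$. This proves that $\Sigma^{-1}M[X]$ is simple.

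\emph{Item (c).} The assertion holds for $S_\emptyset=R$, so by induction we may assume it for $S_J$. Let $M$ be a simple torsion $S_I$-module.

Suppose that $M$ is killed by a nonzero $g\in Z_J$. Then $M$ is a composition factor of $(S_J/gS_J)\otimes_{S_J}S_I$. By (a) and (b), it is induced from a simple torsion $S_J$-module, and we conclude by flatness.

Otherwise every nonzero element of $Z_J$ acts bijectively on $M$, so $M$ is a module over $S_I\otimes_{Z_J}\Frac(Z_J)$. By (a), this ring is a central localization of a skew polynomial ring over the division ring $S_J\otimes_{Z_J}\Frac(Z_J)$. It is thus hereditary, and it is flat over $S_I$. Hence $M$ has flat dimension $\leq1$ over $S_I$. As $S_I$ is finite over $Z_I$, it is noetherian, so the flat and projective dimensions of $M$ agree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We first choose $k$ and $R$, along the lines of \cite{Rosen,Clark}. Let $k_0$ be the prime field of characteristic $p$, and let $E$ be an elliptic curve over $k_0$. Let $k$ be the union of the function fields of $E,E^2,E^3,\ldots$, embedded in each other by the projections onto the first factors. It is a countably infinite field. A rational map $E^m\dashrightarrow E$ is a translate of a homomorphism, so
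$$E(k)\simeq E(k_0)\oplus\bigoplus_{m\geq1}\End(E).$$
The identity of the first copy of $\End(E)$ is a point $P$ of infinite order. The other copies form a free abelian group of infinite rank, which surjects onto $G$. Hence there is a subgroup $\Gamma\subset E(k)$ with $P\in\Gamma$ and $E(k)/\Gamma\simeq G$.

Let $R$ be the ring of rational functions on $E_k$ with no poles outside $\Gamma$, and define $\tau$ by $\tau(g)(Q):=g(Q+P)$. For every field $k'\supset k$, the ring $k'\otimes_kR$ consists of the rational functions on $E_{k'}$ with no poles outside $\Gamma$. It is an overring of the Dedekind domain $\cO(E_{k'}\setminus\{0\})$, and its nonzero primes correspond to the closed points outside $\Gamma$. Therefore (H) holds, and
\begin{equation}\label{eq:Pic}
\Pic(k'\otimes_kR)\simeq\Pic(E_{k'})\big/\big\langle[Q]\,|\,Q\in\Gamma\big\rangle\simeq E(k')/\Gamma.
\end{equation}
Let $Z$, $S$ and $\theta$ be as in Theorem \ref{thm:aux}, and set
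$$\Lambda:=S[t^{\pm1};\theta].$$
Since $e_i=t^ie_0t^{-i}$, Theorem \ref{thm:aux}(i) shows that $e_0$, $t$ and $t^{-1}$ generate the ring $\Lambda$.

\begin{proposition}\label{prop:simple}
If $\fa$ is a nonzero ideal of $Z$ with $\theta(\fa)=\fa$, then $\fa=Z$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the finite set of common zeros of $\fa$ in $E(\overline{L})\setminus\Gamma$. We must show that it is empty. Take a nonzero $g\in\fa$, say $g\in Z_I$, and take $m$ such that $I$ and $I+m$ are disjoint. The zeros of $g$ are algebraic over $L_I$, and those of $\theta^m(g)$ are algebraic over $L_{I+m}$. These two fields are algebraically independent over $k$, so $\Omega\subset E(\overline{k})$.

Extend $\sigma$ to a $\overline{k}$-automorphism of $\overline{k}(z_i\,|\,i\in\bbZ)$. For $Q\in\Omega$ and $h\in\fa$ we have
$$\sigma\big(h(Q+P)\big)=\theta(h)(Q)=0.$$
Thus $\Omega+P\subset\Omega$. Since $P$ has infinite order and $\Omega$ is finite, $\Omega$ is empty.
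\end{proof}

\subsection*{Item (i)}
By Theorem \ref{thm:aux}(ii), $\Lambda$ is a noetherian domain. The two remaining properties follow from Proposition \ref{prop:simple} by standard arguments (compare \cite[\S1.8 and \S7.9]{MR}), which we include.

Take a nonzero two-sided ideal of $\Lambda$. Choose in it a nonzero element $a=\sum_is_it^i$, $s_i\in S$, with as few terms as possible. We may assume $s_0\neq0$. The element
$$z_0a-az_0=\sum_is_i(z_0-z_i)t^i$$
of the ideal has fewer terms, so it is zero. Hence $a\in S$. Since $S\otimes_Z\Frac(Z)$ is a division ring, the ideal has nonzero intersection with $Z$. This intersection is stable under $\theta^{\pm1}$, so it contains $1$ by Proposition \ref{prop:simple}. Thus $\Lambda$ is simple.

As $\Lambda$ is noetherian, to see that it is hereditary it suffices to prove that $\Tor_2^\Lambda(M,N)=0$ for all right modules $M$ and left modules $N$. Since $\Lambda$ is free over $S$ on both sides and $S$ is hereditary, \eqref{eq:bimodule} yields an exact sequence
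$$0\too\Tor_2^\Lambda(M,N)\too\Tor_1^S(M,N)\xrightarrow{\,1-\Theta\,}\Tor_1^S(M,N).$$
The central subring $Z\subset S$ acts on $\Tor_1^S(M,N)$. This module is torsion, because $S\otimes_Z\Frac(Z)$ is a division ring. The action of $g\in Z$ is induced by the map $a\otimes b\mapsto ag\otimes b$ of $\Lambda\otimes_S\Lambda$, so $\Theta(g\xi)=\theta(g)\Theta(\xi)$. If $\Theta(\xi)=\xi$, the annihilator of $\xi$ is therefore a nonzero ideal $\fa$ with $\theta(\fa)=\fa$. Proposition \ref{prop:simple} gives $\xi=0$, as required.

\subsection*{Item (ii)}
By (K1) and Theorem \ref{thm:aux}(iv),
$$K_0(\Lambda)_{1/2}\simeq\big(K_0(S)_{1/2}\big)_\theta\simeq\big(K_0(Z)_{1/2}\big)_\theta.$$
Since $L/k$ is purely transcendental, $E(L)=E(k)$. So \eqref{eq:Pic} gives
$$K_0(Z)\simeq\bbZ\oplus\Pic(Z)\simeq\bbZ\oplus E(k)/\Gamma\simeq\bbZ\oplus G.$$
The automorphism $\theta$ sends the prime ideal of a point $Q\in E(k)\setminus\Gamma$ to that of $Q-P$. These ideals have the same class, as $P\in\Gamma$. Hence $\theta$ acts trivially on $K_0(Z)$, and (ii) follows.

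\subsection*{Item (iii)}
Let $n\geq1$. By (K1) and Theorem \ref{thm:aux}(iv), it is enough to show that $K_n(Z)_\theta$ has infinite rank. The field $F:=\Frac(Z)$ is the field of rational functions in the $z_i$ over $\Frac(R)$. For $c\in k$ and $m\in\bbZ$, let
$$r_{c,m}\colon K_n(F)\too\bbZ$$
be the composite of the $n$ successive residue maps at $z_{m+1}=c,\ \ldots,\ z_{m+n}=c$. Here $\bbZ$ is identified with $K_0$ of the last residue field.

An element of $K_n(F)$ comes from a subfield involving finitely many of the $z_i$. By (K3), it is killed by $r_{c,m}$ for almost all $m$. So $r_c:=\sum_mr_{c,m}$ is well defined. It is $\theta$-invariant, since $r_{c,m+1}\circ\theta=r_{c,m}$. Hence it induces a homomorphism $K_n(Z)_\theta\to\bbZ$.

For $d\in k$, consider $\xi_d:=\{z_1-d,\ldots,z_n-d\}\in K_n(Z)$. By (K3), $r_{c,m}(\xi_d)=\pm1$ if $c=d$ and $m=0$. In all other cases one of the residue maps is applied to a symbol of units, and the result is $0$. Thus $r_d(\xi_d)=\pm1$, and $r_c(\xi_d)=0$ for $c\neq d$. The classes $\xi_d$ are therefore linearly independent in $K_n(Z)_\theta$. Since $k$ is infinite, this completes the proof.

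\section{Proof of Theorem \ref{thm:varieties}}
Apply Theorem \ref{thm:aux} to the $k$-algebra $k$, which satisfies (H), and write $D$ for the resulting Clifford algebra. It is a division ring, and it is a filtered union of central simple $L$-algebras whose dimensions are powers of $2$. We denote the extension of $\sigma$ to $D$ by the same letter. The $k$-algebra
$$A:=D[t^{\pm1};\sigma]$$
is a principal left and right ideal domain, generated as a ring by $e_0$, $t$ and $t^{-1}$.

Let now $R$ be a smooth commutative $k$-algebra. Since $k\subset A$, the ring $A\otimes_kR$ is generated by these three elements together with finitely many generators of $R$ over $k$. The ring $D\otimes_kR$ is noetherian by the Hilbert basis theorem. It has finite global dimension, because $R$ has finite projective dimension as an $R$-bimodule. Hence $A\otimes_kR=(D\otimes_kR)[t^{\pm1};\sigma]$ is regular. By (K1) and (K2), it remains to prove the injectivity of
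$$K_n(R)_{1/2}\too\big(K_n(L\otimes_kR)_{1/2}\big)_\sigma.$$

First, $K_n(R)\to K_n(L\otimes_kR)$ is injective. Indeed, an element of the kernel vanishes in $K_n(\cO(U)\otimes_kR)$ for some nonempty affine open subset $U$ of an affine space over $k$. By restriction and transfer, it is killed by the degree of every closed point of $U$. The greatest common divisor of these degrees is $1$.

Suppose next that $\xi\in K_n(R)_{1/2}$ equals $\eta-\sigma(\eta)$ in $K_n(L\otimes_kR)_{1/2}$. The class $\eta$ comes from $L_I\otimes_kR$ for some finite interval $I$. Let $m\geq|I|$ be a power of $2$. As $\sigma$ fixes $\xi$, we have
$$m\xi=\eta-\sigma^m(\eta).$$
Consider the $k$-automorphism of $L$ which exchanges $z_i$ and $z_{i+m}$ for $i\in I$ and fixes the other variables. It fixes $\xi$, and it exchanges $\eta$ and $\sigma^m(\eta)$. Thus $m\xi=-m\xi$, and $\xi=0$.

\section{Proof of Theorem \ref{thm:fp}}
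Let $\theta$ be the automorphism of $R_0:=\Bbbk[s^{\pm1},x^{\pm1}]$ given by $\theta(s)=s$ and $\theta(x)=sx$. Let $R$ be the localization of $R_0$ at all the elements
$$\theta^m(f)=(s^mx-1)(s^mx-s-1),\qquad m\in\bbZ.$$
In $B$ the elements $\theta^m(f)=t^mft^{-m}$ are invertible. We therefore get a homomorphism $R[t^{\pm1};\theta]\to B$, and the presentation of $B$ provides its inverse. In particular $B$ is a regular domain.

The Koszul complex is a finite resolution of $R_0$ by finitely generated free bimodules. Localizing it on both sides gives such a resolution of $R$. By flat extension of scalars we obtain such a resolution of the $B$-bimodule $B\otimes_RB$. The sequence \eqref{eq:bimodule} then shows that $B$ is homologically smooth.

By (K1), it remains to show that $K_2(R)_\theta$ has infinite rank. Let $\kappa$ be the fraction field of $\Bbbk$. For $j\in\bbZ$, let
$$\partial_j\colon K_2(\kappa(s,x))\too\kappa(s)^\times$$
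be the residue map at $x=s^j$. The automorphism $\theta$ is $\kappa(s)$-linear, and $\theta(x-s^{j+1})=s(x-s^j)$. Hence $\partial_j\circ\theta=\partial_{j+1}$. An element has only finitely many nontrivial residues, so $\partial:=\prod_j\partial_j$ is well defined and induces a homomorphism $K_2(R)_\theta\to\kappa(s)^\times$.

For $m\geq2$, both $x-1$ and $s^mx-s-1$ are units of $R$. The second vanishes at none of the points $x=s^j$, because $s+1$ is not a power of $s$. Therefore
$$\partial\{x-1,\ s^mx-s-1\}=(s^m-s-1)^{\pm1}.$$
The theorem now follows from the next lemma.

\begin{lemma}
The polynomials $g_m:=s^m-s-1$, $m\geq2$, generate a subgroup of $\kappa(s)^\times$ of infinite rank.
\end{lemma}
\begin{proof}
A multiplicative relation between the $g_m$ over $\bbQ$ can be reduced modulo a prime, so we may assume $\kappa=\bbF_p$. If the rank were finite, only finitely many monic irreducible polynomials would divide some $g_m$. None of them is $s$, since $g_m(0)=-1$. We could then choose $m\geq2$ with $s^{m-1}\equiv1$ modulo each of them. For this $m$ we would have $g_m\equiv-1$ modulo each of them. This is impossible, because $g_m$ has an irreducible factor.
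\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{Some problems in ``classical'' algebraic $K$-theory}. Algebraic $K$-theory II, Lecture Notes in Math. 342 (1973), 3--73.

\bibitem{Claborn} L.~Claborn, \emph{Every abelian group is a class group}. Pacific J. Math. 18 (1966), 219--222.

\bibitem{Clark} P.~L.~Clark, \emph{Elliptic Dedekind domains revisited}. Enseign. Math. 55 (2009), 213--225.

\bibitem{FH} F.~T.~Farrell and W.-C.~Hsiang, \emph{A formula for $K_1R_\alpha[T]$}. Proc. Sympos. Pure Math. 17 (1970), 192--218.

\bibitem{GraysonFG} D.~Grayson, \emph{Finite generation of $K$-groups of a curve over a finite field (after Daniel Quillen)}. Lecture Notes in Math. 966 (1982), 69--90.

\bibitem{Grayson} D.~Grayson, \emph{The $K$-theory of semilinear endomorphisms}. J. Algebra 113 (1988), 358--372.

\bibitem{GKR} R.~Gupta, A.~Krishna and J.~Rathore, \emph{Motivic cohomology and $K$-groups of varieties over higher local fields}. arXiv:2603.21000.

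\bibitem{Hall} P.~Hall, \emph{Finiteness conditions for soluble groups}. Proc. London Math. Soc. 4 (1954), 419--436.

\bibitem{Irving} R.~S.~Irving, \emph{Finitely generated simple Ore domains with big centres}. Bull. London Math. Soc. 12 (1980), 197--201.

\bibitem{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}. Grundlehren Math. Wiss. 294, Springer, 1991.

\bibitem{Kuku} A.~O.~Kuku, \emph{$K_n$, $SK_n$ of integral group-rings and orders}. Contemp. Math. 55 (1986), 333--338.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}. Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{QuillenFinite} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}. Ann. of Math. 96 (1972), 552--586.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}. Lecture Notes in Math. 341 (1973), 85--147.

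\bibitem{QuillenFG} D.~Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic integers}. Lecture Notes in Math. 341 (1973), 179--198.

\bibitem{RS} R.~Resco and L.~W.~Small, \emph{Affine Noetherian algebras and extensions of the base field}. Bull. London Math. Soc. 25 (1993), 549--552.

\bibitem{Rosen} M.~Rosen, \emph{Elliptic curves and Dedekind domains}. Proc. Amer. Math. Soc. 57 (1976), 197--201.

\bibitem{Tabuada} G.~Tabuada, \emph{Schur-finiteness (and Bass-finiteness) conjecture for quadric fibrations and for families of sextic du Val del Pezzo surfaces}. arXiv preprint, 2017.

\bibitem{TV} G.~Tabuada and M.~Van den Bergh, \emph{Noncommutative motives of Azumaya algebras}. J. Inst. Math. Jussieu 14 (2015), 379--403.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}. Ann. of Math. 108 (1978), 135--256.

\bibitem{Weibel} C.~Weibel, \emph{The $K$-book}. Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

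\end{thebibliography}

\end{document}
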